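# Time-optimal quantum state transfer between cavities via exchange-free interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimum time needed to transfer an arbitrary bosonic state between two cavities that couple to a common bus only through two-mode squeezing. For maximal coupling strengths $G_1$ and $G_2$, it equals $3\,\mathrm{arccosh}[(G_1+G_2)^2/2G_1G_2]/\sqrt{G_1^2+G_2^2}$. The limit covers all pump waveforms and detunings, and resonant pumps reach it with one sign flip each. Across a weak link, the time grows only logarithmically with the coupling ratio, whereas it grows linearly for constant pumps and for every protocol based on linear photon exchange. We also construct an exact bidirectional swap whose duration is asymptotically optimal, and find the smallest pump area that realizes any given beam splitter. All protocols work for any initial state of the bus.

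---

*Introduction.-* Quantum networks and modular processors rely on quantum state transfer (QST) between their nodes [1]. Between bosonic modes, QST is usually driven by beam-splitter (BS) interactions, which move photons from one mode to the next. Such a transfer takes at least $\pi/2G_{\min}$, where $G_{\min}$ is the rate of the weakest link. For three sites, the corresponding time-optimal problem is completely solved [2].

Zhou *et al.* [3] showed that photon exchange is unnecessary. They coupled two superconducting cavities to a bus by constant, detuned two-mode squeezing (TMS) interactions, and demonstrated a swap, Hong-Ou-Mandel (HOM) interference, and the transfer of binomial codes. Their protocol is exact only for equal couplings and at discrete detunings. It avoids the unstable regime near resonance, and its speed is still set by the weaker link.

Squeezing is also known to amplify weak interactions [4–6]. Perfect swaps can be assembled from imperfect couplers and single-mode Gaussian operations [7–9]. Closest to the mechanism used here, Shi and Zhuang [10] place a weak BS coupler between two-mode squeezers and approach unit efficiency as the squeezing diverges. These schemes use interactions other than TMS, and they leave a basic question open: how fast can a state be transferred when only TMS of bounded strength is available?

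In this Letter, we answer this question exactly for every pair of coupling strengths. The optimal protocol runs entirely in the unstable regime. At the couplings of Ref. [3], it is 2.4 times faster than the highest-fidelity operating point of that experiment. Once one link is three times stronger than the other, it outruns every linear exchange protocol, and the advantage grows without bound. We then treat the bidirectional swap and the beam splitter. All results are analytical.

*Principle.-* Consider three cavities $S_1$, $S_2$, and $S_3$ with the Hamiltonian ($\hbar=1$)

$$
\hat H(t)=\left[i g_1(t)\hat a_1^\dagger\hat a_2^\dagger+i g_2(t)\hat a_3^\dagger\hat a_2^\dagger+\mathrm{h.c.}\right]+\sum_{j=1}^3\delta_j(t)\hat a_j^\dagger\hat a_j. \tag{1}
$$

This is the model of Ref. [3] with time-dependent pumps; the factors of $i$ are a phase convention. The complex couplings obey $|g_j(t)|\le G_j$, and the detunings are unrestricted. We write $G=\sqrt{G_1^2+G_2^2}$ and $\rho=G_{\max}/G_{\min}$.

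The operators $\hat v=(\hat a_1,\hat a_2^\dagger,\hat a_3)^T$ evolve as $\hat v(t)=M(t)\hat v(0)$, with

$$
\dot M=AM,\qquad A=\begin{pmatrix}-i\delta_1&g_1&0\\ g_1^*&i\delta_2&g_2^*\\ 0&g_2&-i\delta_3\end{pmatrix}. \tag{2}
$$

The matrix $M$ preserves the form $\eta=\mathrm{diag}(1,-1,1)$, and resonant pumps act as Lorentz boosts. Perfect QST means $\hat a_3(T)=e^{i\phi}\hat a_1(0)$ with a known phase $\phi$. This identity transfers every state of $S_1$, including logical states and entanglement with other systems, whatever the states of $S_2$ and $S_3$.

Let $x$, $z$, and $y$ be the moduli of $M_{11}$, $M_{21}$, and $M_{31}$. They satisfy

$$
x^2+y^2-z^2=1,\qquad |\dot x|\le G_1z,\qquad|\dot y|\le G_2z. \tag{3}
$$

Perfect QST carries $(x,y)$ from $(1,0)$ to $(0,1)$. Exchange interactions obey the same inequalities, but on the sphere $x^2+y^2+z^2=1$ [2], where $z\le1$. On the hyperboloid, the bus amplitude $z$ can grow exponentially, and it multiplies the speed of both links. It therefore pays to amplify first, then transfer, and finally de-amplify.

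*Time-optimal QST.-* The minimum time for perfect QST under Eq. (1) is

$$
\boxed{\;T_*=\frac{3}{\sqrt{G_1^2+G_2^2}}\;\mathrm{arccosh}\frac{(G_1+G_2)^2}{2G_1G_2}\;} \tag{4}
$$

It is reached with all detunings zero and

$$
(g_1,g_2)=\begin{cases}(+G_1,+G_2),&0<t<T_*/3,\\(-G_1,+G_2),&T_*/3<t<2T_*/3,\\(-G_1,-G_2),&2T_*/3<t<T_*.\end{cases} \tag{5}
$$

Both pumps stay at full strength, and each undergoes one $\pi$ phase flip. Section II of the Supplementary Materials verifies the transfer and proves that no waveform is faster, even with a multimode bus.

For $G_1=G_2=g$, Eq. (4) gives $gT_*=3\ln(2+\sqrt3)/\sqrt2\approx2.79$. The constant-pump protocol is exact at $gT=\pi\sqrt{k+1/2}$ with $k=1,2,\dots$, and never below $gT\approx3.85$ (Sec. VI). At $g/2\pi=80$ kHz, we obtain $T_*=5.6~\mu$s. The shortest constant-pump time is $7.7~\mu$s, and the highest fidelity in Ref. [3] was measured at $13.3~\mu$s, which corresponds to $k=4$.

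For unequal couplings the scaling itself changes:

$$
G_{\max}T_*=3\ln\rho+o(1)\qquad(\rho\to\infty). \tag{6}
$$

Exchange protocols need $G_{\max}T\ge\pi\rho/2$, and constant TMS pumps need $G_{\max}T\ge\pi\rho\sqrt{3/2}$. Equation (4) lies below the exchange bound for all $\rho\ge3$, whether the weak link is at the sender or at the receiver. Table I compares the protocols.

**Table I.** Duration $G_{\min}T$ of exact operations.

| Protocol | $\rho=1$ | $\rho=10$ | $\rho=100$ |
|---|---|---|---|
| Constant TMS pumps [3], fastest setting | 3.85 | 3.85 | 3.85 |
| Any linear exchange protocol (lower bound) | 1.57 | 1.57 | 1.57 |
| Optimal QST, Eq. (5) | 2.79 | 0.742 | 0.139 |
| Bidirectional swap, Eq. (7) | 3.75 | 1.26 | 0.217 |

*Bidirectional swap.-* Equation (5) leaves $S_1$ and $S_2$ squeezed with each other. A swap that also restores the bus can be built from five pulses. Let $(\mathbf n,s)$ denote a resonant pulse with real $(g_1,g_2)$ along the unit vector $\mathbf n$ and with area $\int\sqrt{g_1^2+g_2^2}\,dt=s$. Let $\mathbf n'$ be $\mathbf n$ rotated by $\pi/2$. For any $\mu>1$, the sequence

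$$
\begin{gathered}(\mathbf n',r),\ (-\mathbf n,\epsilon),\ (-\mathbf n',r'),\ (\mathbf n,\epsilon),\ (\mathbf n',r),\\ \sinh r=\mu,\qquad\tanh\epsilon=1/\mu,\qquad\cosh r'=\mu^2,\end{gathered} \tag{7}
$$

gives $\hat a_3(T)=\hat a_1(0)$, $\hat a_1(T)=-\hat a_3(0)$, and $\hat a_2(T)=\hat a_2(0)$ (Sec. III). The geometry behind it is classical. The boosts trace a right-angled hyperbolic pentagon [11], whose area $\pi/2$ appears as a Thomas-Wigner rotation. Related geometric phases of squeezed light were discussed in Ref. [12].

For equal couplings, we take $\mathbf n'=(1,1)/\sqrt2$ and $\mu^2=(1+\sqrt5)/2$. The five pulses then have equal length and signs $(++),(-+),(--),(+-),(++)$, and $gT\approx3.75$.

For a weak link, we place the three long pulses on the strong link and take $\mu=\rho/2$. This swap beats every exchange protocol for $\rho\ge8$. Its leading term is optimal, because the minimum swap time over all waveforms and detunings obeys

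$$
4\ln\rho-4\ln2-o(1)\;\le\;G_{\max}T_{\rm swap}\;\le\;4\ln\rho+4-\ln2+o(1). \tag{8}
$$

Bidirectional transfer thus takes asymptotically $4/3$ as long as one-way transfer.

*Beam splitter and HOM interference.-* If the two couplings share a joint limit, the bidirectional problem can also be solved exactly. Any protocol that restores the bus up to a phase and mixes $S_1$ and $S_3$ with $|M_{31}|=\sin\theta$, $0<\theta\le\pi/2$, has pump area

$$
\mathcal A\equiv\int_0^T\!\sqrt{|g_1|^2+|g_2|^2}\,dt\;\ge\;\sqrt{\theta(4\pi+\theta)}. \tag{9}
$$

Equality is reached by the resonant pumps

$$
(g_1,g_2)=\frac{\sqrt{\theta(4\pi+\theta)}}{T}(\cos\omega t,\sin\omega t),\qquad\omega T=2\pi+\theta. \tag{10}
$$

For real resonant pumps, Eq. (9) is the hyperbolic isoperimetric inequality, familiar from the geometry of $\mathrm{SO}(2,1)$ [13]. Section IV proves it for arbitrary phases and detunings. It is a noncompact counterpart of bounds for holonomic gates [14–16].

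Constant pumps need the strictly larger area $2\sqrt{\theta(\pi+\theta)}$. Equation (10) lowers the cost of a swap from $\sqrt3\,\pi$ to $3\pi/2$, half of the area at the $k=4$ operating point. At $\theta=\pi/4$, it turns $|11\rangle$ into the HOM state $(|02\rangle-|20\rangle)/\sqrt2$ with no residual bus excitation.

*Cost of the speedup.-* The speedup is paid for with squeezing photons. Let $N$ be the peak mean bus occupation generated from vacuum. Every perfect transfer satisfies (Sec. V)

$$
T\ge\frac{\pi}{2G_{\min}\sqrt N}. \tag{11}
$$

For $1\ll\mu\ll\rho/\ln\rho$, the swap of Eq. (7) has $T\simeq2/(G_{\min}\sqrt N)$, within a factor $4/\pi$ of this tradeoff. At equal couplings, $N=24$ for Eq. (5), $5.9$ for Eq. (7), and $3.5$ for the swap of Eq. (10). Constant pumps give $N=3$ at $k=1$ and $0.56$ at $k=4$.

Despite its larger $N$, the optimal transfer at equal couplings carries no penalty from photon loss. For a common decay rate $\kappa$, its first-order process infidelity on $\{|0\rangle,|1\rangle\}$ is $5.07\,\kappa/g$. The best exact constant-pump setting gives $5.21\,\kappa/g$. Kerr nonlinearities, which are absent from Eq. (1), do become more harmful as $N$ grows. The kilohertz self-Kerr terms of the device in Ref. [3] would not be negligible at $N=24$, so the fastest protocols call for stronger or more linear couplers [17].

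*Conclusion.-* We have found the exact speed limit of exchange-free QST and a protocol that reaches it with two phase flips. Parametric instability shortens the transfer across a weak link from a time linear in the coupling ratio to a logarithmic one. This may be useful in hybrid interfaces, where one coupling is often much weaker than the other. The exact swap time under separate amplitude limits remains open. It is fixed up to an additive constant by Eq. (8), and for equal couplings Eqs. (7) and (9) place it between $3.33/g$ and $3.76/g$.

---

# Supplementary Materials

## I. Equations of motion

The couplings are measurable and the detunings are integrable. Passing to the rotating frame of each cavity removes the detunings and changes only the phases of $g_j$ and $M_{jk}$. We may therefore set $\delta_j=0$ in all lower bounds.

From $A^\dagger\eta+\eta A=0$, we have

$$
M^{-1}=\eta M^\dagger\eta, \tag{S1}
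$$

so both the rows and the columns of $M$ are orthonormal with respect to $\eta$. Let $e_j$ be the coordinate vectors and $\psi(t)=M(t)e_1$. By Eq. (S1), $\hat a_3(T)=e^{i\phi}\hat a_1(0)$ is equivalent to $\psi(T)=e^{i\phi}e_3$. Equation (3) follows from $\psi^\dagger\eta\psi=1$, $\dot\psi_1=g_1\psi_2$, and $\dot\psi_3=g_2\psi_2$.

Preparing $S_2$ and $S_3$ in a special state, independent of the input, does not relax this condition. To reproduce the mean of every coherent state, we need $|M_{31}|=1$. To reproduce its variance, both quadratures of $M_{32}\hat a_2^\dagger+M_{33}\hat a_3$ must have zero variance. A nonzero quadrature has no normalizable eigenstate, so $M_{32}=M_{33}=0$.

Below we use

$$
\tau=Gt,\qquad\ell=GT,\qquad c=G_1/G,\qquad\sigma=G_2/G,\qquad\Delta=\sigma^2-c^2.
$$

We write a real vector as $(\mathbf w;z)=(\psi_1,\psi_3;\psi_2)$. Integrating Eq. (2) shows that the pulse $(\mathbf n,s)$ acts as

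$$
\mathbf w\to\mathbf w+\mathbf n\left[u(\cosh s-1)+z\sinh s\right],\qquad z\to z\cosh s+u\sinh s, \tag{S2}
$$

where $u=\mathbf n\cdot\mathbf w$.

## II. The minimum transfer time

### A. The three-pulse protocol

Each pulse of Eq. (5) has area $s$, with $\cosh s=1+\gamma$ and $\gamma=1/(2c\sigma)$. We apply Eq. (S2) three times, using $\sinh^2s=\gamma^2+2\gamma$.

The first pulse has $\mathbf n=(c,\sigma)$ and $u=c$. It maps $(1,0;0)$ to
$$(1+\gamma c^2,\ \tfrac12;\ c\sinh s).$$

The second has $\mathbf n=(-c,\sigma)$ and $u=-c+\gamma c\Delta$. The bracket in Eq. (S2) equals $\gamma c+2\gamma^2c\sigma^2=\gamma(c+\sigma)$, and the new bus amplitude is $2\gamma c\sigma^2\sinh s$. The result is
$$(\tfrac12,\ 1+\gamma\sigma^2;\ \sigma\sinh s).$$

The third has $\mathbf n=(-c,-\sigma)$ and $u=-\sigma(1+\gamma)$. The bracket equals $\gamma\sigma$, and the result is $(0,1;0)$.

The transfer is therefore exact. On each pulse $d^2z/d\tau^2=z$, so the endpoint values above imply $z>0$ for $0<\tau<3s$.

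### B. Reduction of an arbitrary protocol to one parameter

Take any perfect transfer, and define $\lambda(\tau)=\int_0^\tau z\,d\tau'$ and $\Lambda=\lambda(\ell)$. Integrating Eq. (3) forward from the start and backward from the end gives $\Lambda\ge\max(1/c,1/\sigma)$ and

$$
\begin{aligned}x&\le X(\lambda)=\min\{1+c\lambda,\ c(\Lambda-\lambda)\},\\ y&\le Y(\lambda)=\min\{\sigma\lambda,\ 1+\sigma(\Lambda-\lambda)\}.\end{aligned} \tag{S3}
$$

Hence $0\le z^2\le Z(\lambda)^2\equiv X^2+Y^2-1$ on all of $[0,\Lambda]$. For any $\zeta>0$, a change of variables gives $\int_0^\Lambda d\lambda/(Z+\zeta)=\int_0^\ell z\,d\tau/(Z+\zeta)\le\ell$. Letting $\zeta\to0$, we get

$$
\ell\ge f(h)\equiv\int_0^\Lambda\frac{d\lambda}{Z(\lambda)},\qquad h=c\sigma\Lambda. \tag{S4}
$$

The right side depends on the protocol only through $h$.

The curve $(X,Y)$ consists of three segments with directions $(c,\sigma)$, $(-c,\sigma)$, and $(-c,-\sigma)$. Its corners are $P=(1,0)+\lambda_P(c,\sigma)$ and $Q=(0,1)+\lambda_Q(c,\sigma)$, where

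$$
\lambda_P=\frac{h-\sigma}{2c\sigma},\qquad\lambda_Q=\frac{h-c}{2c\sigma}.
$$

At the corners, $Z_P^2=\lambda_P^2+2c\lambda_P$ and $Z_Q^2=\lambda_Q^2+2\sigma\lambda_Q$. On the middle segment $\sigma X+cY=h$, and the coordinate $u=-cX+\sigma Y$ runs between

$$
u_P=\frac{h\Delta-\sigma}{2c\sigma}\qquad\text{and}\qquad u_Q=\frac{h\Delta+c}{2c\sigma}.
$$

Thus

$$
f(h)=\int_0^{\lambda_P}\!\!\frac{d\lambda}{\sqrt{\lambda^2+2c\lambda}}+\int_{u_P}^{u_Q}\!\!\frac{du}{\sqrt{u^2+h^2-1}}+\int_0^{\lambda_Q}\!\!\frac{d\lambda}{\sqrt{\lambda^2+2\sigma\lambda}}. \tag{S5}
$$

If $h\le1$, then $-c<h\Delta<\sigma$, so $u_P<0<u_Q$. For $h<1$, this gives $Z^2<0$ at $u=0$, which is impossible. For $h=1$, the middle integral diverges. Every finite-time transfer therefore has $h>1$.

### C. Minimization

We differentiate Eq. (S5), using $\int(u^2+D)^{-3/2}du=u/(D\sqrt{u^2+D})$:

$$
2c\sigma f'(h)=\frac{1-\Delta}{Z_P}+\frac{1+\Delta}{Z_Q}-\frac{2c\sigma h}{h^2-1}\left(\frac{u_Q}{Z_Q}-\frac{u_P}{Z_P}\right).
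$$

Since $1-\Delta=2c^2$ and $1+\Delta=2\sigma^2$, this becomes

$$
2c\sigma(h^2-1)f'(h)=\frac{h(h-\sigma)-2c^2}{Z_P}+\frac{h(h-c)-2\sigma^2}{Z_Q}. \tag{S6}
$$

The first term on the right equals

$$
2c\sigma h\sqrt{\frac{\lambda_P}{\lambda_P+2c}}-\frac{2c^2}{Z_P},
$$

which is strictly increasing in $h$. The second term is also strictly increasing, by the symmetry $c\leftrightarrow\sigma$.

At $h=c+\sigma>1$, we have $\lambda_P=\gamma c$, $\lambda_Q=\gamma\sigma$, $Z_P=c\sinh s$, and $Z_Q=\sigma\sinh s$. The two terms are then $(\sigma-c)/\sinh s$ and $(c-\sigma)/\sinh s$, and they cancel. So $f'$ changes sign exactly once, from negative to positive, and $h=c+\sigma$ is the global minimum.

At this value, $(X,Y;Z)$ is the trajectory of Sec. II A, along which $d\lambda=Z\,d\tau$. Hence $f(c+\sigma)=3s$. Equation (S4) gives $\ell\ge3s$, which proves Eq. (4).

The lower bound used only Eq. (3). It therefore also holds for a bus with any number of modes and arbitrary exchange couplings among them. In that case $z$ is the norm of the bus part of $\psi$, and $G_j$ bounds the norm of the vector of TMS couplings on link $j$.

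## III. The bidirectional swap

### A. The five-pulse sequence

Let $\mu_\pm=\sqrt{\mu^2\pm1}$. Then $\cosh r=\mu_+$, $\sinh\epsilon=1/\mu_-$, $\cosh\epsilon=\mu/\mu_-$, and $\sinh r'=\mu_+\mu_-$. In the basis $(\mathbf n,\mathbf n';e_2)$, Eq. (S2) gives the following images of the three basis vectors.

| After pulse | $(1,0;0)$ | $(0,1;0)$ | $(0,0;1)$ |
|---|---|---|---|
| 1 | $(1,0;0)$ | $(0,\mu_+;\mu)$ | $(0,\mu;\mu_+)$ |
| 2 | $(\frac{\mu}{\mu_-},0;-\frac1{\mu_-})$ | $(-\frac{\mu}{\mu_-},\mu_+;\frac{\mu^2}{\mu_-})$ | $(-\frac{\mu_+}{\mu_-},\mu;\frac{\mu\mu_+}{\mu_-})$ |
| 3 | $(\frac{\mu}{\mu_-},\mu_+;-\frac{\mu^2}{\mu_-})$ | $(-\frac{\mu}{\mu_-},0;\frac1{\mu_-})$ | $(-\frac{\mu_+}{\mu_-},-\mu;\frac{\mu\mu_+}{\mu_-})$ |
| 4 | $(0,\mu_+;-\mu)$ | $(-1,0;0)$ | $(0,-\mu;\mu_+)$ |
| 5 | $(0,1;0)$ | $(-1,0;0)$ | $(0,0;1)$ |

The product is the rotation by $\pi/2$ in the $(e_1,e_3)$ plane, for every choice of $\mathbf n$.

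If $\mu^2=(1+\sqrt5)/2$, then $r=r'=\epsilon$. With both pumps at strength $g$, the duration is $5\,\mathrm{arccosh}(\mu^2)/(\sqrt2g)\approx3.752/g$.

For unequal couplings, we assume $G_1<G_2$ by mirror symmetry and take $\mathbf n=(1,0)$. Then

$$
T=\frac{2\,\mathrm{arcsinh}\,\mu+\mathrm{arccosh}\,\mu^2}{G_2}+\frac{2\,\mathrm{artanh}(1/\mu)}{G_1}. \tag{S7}
$$

Setting $\mu=\rho/2$ gives $G_2T=4\ln\rho+4-\ln2+O(\rho^{-2})$, the upper bound in Eq. (8).

### B. Lower bound

Consider any swap, with $G_1\le G_2$. Define $z_1=|M_{21}|$ and $z_3=|M_{23}|$, which vanish at $\tau=0$ and $\tau=\ell$. We show that first $z_3$ and then $z_1$ must dominate, and that each excursion takes time.

The Dyson series of the propagator $M(\tau',\tau)=M(\tau')M(\tau)^{-1}$ is bounded entrywise by that of the constant pulse along $(c,\sigma)$. Hence

$$
|M_{21}(\tau',\tau)|\le c\sinh|\tau'-\tau|,\qquad|M_{22}(\tau',\tau)|\le\cosh(\tau'-\tau). \tag{S8}
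$$

Since $M(0)e_1=e_1$, and $M(\ell)e_3$ equals $e_1$ up to a phase, we obtain $z_1\le c\sinh\tau$ and $z_3\le c\sinh(\ell-\tau)$.

Both $|M_{11}|$ and $|M_{13}|$ change by one during the swap, so $c\int_0^\ell z_j\,d\tau\ge1$ for $j=1,3$. Splitting these integrals at $\ell/2$ gives

$$
c\int_0^{\ell/2}(z_3-z_1)\,d\tau\ge1-2b,\qquad c\int_{\ell/2}^{\ell}(z_1-z_3)\,d\tau\ge1-2b, \tag{S9}
$$

where $b=c^2[\cosh(\ell/2)-1]$.

Now set $\sinh\xi=(z_3-z_1)/\sqrt2$ and $w=(z_3+z_1)/\sqrt2$. Row normalization gives $|M_{22}|^2=\cosh^2\xi+w^2$. Let primes denote values at $\tau'$. Equation (S1) and the Cauchy-Schwarz inequality give

$$
\begin{aligned}|M_{22}(\tau',\tau)|&\ge|M_{22}||M_{22}'|-z_1z_1'-z_3z_3'\\&\ge(\cosh\xi\cosh\xi'+ww')-(\sinh\xi\sinh\xi'+ww')\\&=\cosh(\xi'-\xi).\end{aligned}
$$

Comparison with Eq. (S8) yields $|\xi'-\xi|\le|\tau'-\tau|$.

At least one of the sets $\{\xi>0\}$ and $\{\xi<0\}$ has measure at most $\ell/2$. It is a union of intervals at whose ends $\xi=0$. On such an interval of length $l$, we have $\int|\sinh\xi|\,d\tau\le2[\cosh(l/2)-1]$. This bound is superadditive in $l$, so the integral over the whole set is at most $2[\cosh(\ell/4)-1]$. The corresponding inequality in Eq. (S9) then gives

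$$
1\le2c^2[\cosh(\ell/2)-1]+2\sqrt2\,c\,[\cosh(\ell/4)-1]\le(ce^{\ell/4})^2+\sqrt2\,ce^{\ell/4}.
$$

This forces $ce^{\ell/4}>1/2$. Every swap therefore obeys

$$
GT>4\ln\frac{G}{2G_{\min}}, \tag{S10}
$$

which implies the lower bound in Eq. (8).

## IV. The minimum pump area

### A. The rotating pump

Let $J$ generate rotations in the $(e_1,e_3)$ plane, with $Je_1=e_3$ and $Je_3=-e_1$. For Eq. (10), $A(t)=e^{\omega tJ}A(0)e^{-\omega tJ}$, so

$$
M(t)=e^{\omega tJ}e^{t[A(0)-\omega J]}. \tag{S11}
$$

The matrix $A(0)-\omega J$ has eigenvalues $0$ and $\pm i\sqrt{\omega^2-\mathcal A^2/T^2}=\pm2\pi i/T$. Thus $M(T)=e^{\theta J}$.

### B. Lower bound

Without detunings, $A(t)$ ranges over the part $\mathfrak p$ of the Cartan decomposition $\mathfrak{su}(2,1)=\mathfrak k\oplus\mathfrak p$. Here $\mathfrak k$ consists of the generators that do not mix the bus with the other two modes. The area $\mathcal A=\int\sqrt{\mathrm{tr}A^2/2}\,dt$ is the associated sub-Riemannian length. We use three standard facts [18,19]:

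1. An invariant, bracket-generating structure on a connected Lie group has a shortest path to every point.
2. If $\mathfrak p+[\mathfrak p,\mathfrak p]$ is the whole algebra, as it is here, every shortest path is a normal geodesic.
3. For a Cartan decomposition with the Killing metric, the normal geodesics from the identity are $e^{-tK}e^{t(K+A_0)}$, with constant $K\in\mathfrak k$ and $A_0\in\mathfrak p$.

It is thus enough to prove Eq. (9) for these curves, parametrized on $[0,2\pi]$. We diagonalize $K$ by a unitary change of basis of the two end modes, adjust the phases, and list the bus last. The endpoint is

$$
M=e^{2\pi iD}e^{-2\pi iW},\qquad W=\begin{pmatrix}d_1&0&p\\0&d_2&q\\-p&-q&d_0\end{pmatrix}, \tag{S12}
$$

where $D$ is the real diagonal part of $W$, $p,q\ge0$, and $\mathcal A^2=4\pi^2(p^2+q^2)$.

Because the bus is restored, the bus vector is an eigenvector of $E=e^{-2\pi iW}$ with an eigenvalue of unit modulus. A common shift of the $d_j$ leaves $M$ unchanged and makes this eigenvalue one. Since $E$ commutes with $W$, it is the identity on the subspace that $W$ generates from the bus vector. On this subspace $W$ is diagonalizable with integer eigenvalues. They are distinct because $W$ has a cyclic vector there.

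A $2\times2$ unitary whose eigenphases differ by $2\pi\chi$ has off-diagonal entries of modulus at most $|\sin\pi\chi|$ in any orthonormal basis. For the block of $M$ on the end modes, every representative of $\chi$ modulo one therefore satisfies

$$
|\chi|\ge\theta/\pi. \tag{S13}
$$

*Degenerate case.* If $pq=0$ or $d_1=d_2$, we can choose the basis so that $q=0$. Then $p>0$, since $\theta>0$. The coupled block has integer eigenvalues $n_1<n_2$, and its characteristic polynomial gives $(d_1-n_1)(d_1-n_2)=p^2$. So $d_1$ lies outside $[n_1,n_2]$ at some distance $\alpha>0$, and $p^2\ge\alpha(1+\alpha)$. The end-mode eigenvalues of $M$ are $e^{2\pi id_1}$ and $1$, so $\alpha\ge\theta/\pi$. Hence

$$
\mathcal A^2\ge4\theta(\pi+\theta)>\theta(4\pi+\theta). \tag{S14}
$$

Constant pumps with a common detuning generate curves of this type, which gives their bound in the main text.

*Generic case.* Let $p,q>0$ and $d_1>d_2$. Now $W$ has integer eigenvalues $n_1<n_2<n_3$. Its monic characteristic polynomial equals $p^2(d_1-d_2)>0$ at $d_1$ and $q^2(d_2-d_1)<0$ at $d_2$. Therefore

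$$
d_1\in(n_1,n_2)\cup(n_3,\infty),\qquad d_2\in(-\infty,n_1)\cup(n_2,n_3).
$$

The traces of $W$ and $W^2$ give $\sum d_j=\sum n_j$ and $2(p^2+q^2)=\sum d_j^2-\sum n_j^2$. Three arrangements are compatible with $d_1>d_2$. With $\alpha,\beta>0$, they are:

| $d_1$ | $d_2$ | $p^2+q^2$ |
|---|---|---|
| $n_3+\alpha$ | $n_1-\beta$ | $\alpha(n_3-n_2)+\beta(n_2-n_1)+\alpha^2+\beta^2-\alpha\beta$ |
| $n_3+\alpha$ | $n_2+\beta$ | $\alpha(n_3-n_1)+\beta(n_2-n_1)+\alpha^2+\beta^2+\alpha\beta$ |
| $n_2-\alpha$ | $n_1-\beta$ | $\alpha(n_3-n_2)+\beta(n_3-n_1)+\alpha^2+\beta^2+\alpha\beta$ |

In every row, $p^2+q^2\ge(\alpha+\beta)+(\alpha+\beta)^2/4$. Also, $\chi=d_1-d_2$ equals $\alpha+\beta$ or $\pm(\alpha-\beta)$ modulo one, so Eq. (S13) gives $\alpha+\beta\ge\theta/\pi$. It follows that $\mathcal A^2\ge4\pi\theta+\theta^2$, which proves Eq. (9).

For $|g_j|\le g$, we have $\mathcal A\le\sqrt2gT$. A swap thus requires $gT\ge3\pi/(2\sqrt2)\approx3.33$.

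## V. Photon number and error analysis

### A. Photon number

Starting from vacuum, the mean bus occupation is $|M_{21}|^2+|M_{23}|^2=|M_{22}|^2-1$, and $N$ is its maximum over time.

The planar vector $(|M_{11}|,|M_{13}|)$ has length at least one and, by Eq. (2), speed at most $G_1\sqrt N$. A perfect transfer turns it through $\pi/2$, because $M_{11}(T)=0$. Hence $G_1\sqrt N\,T\ge\pi/2$. The same argument for $(|M_{31}|,|M_{33}|)$ gives the bound with $G_2$, which proves Eq. (11).

During a constant resonant pulse with real couplings, $M_{22}$ is positive and convex, so it peaks at an end of the pulse. For Eq. (5) with equal couplings, its successive values are $2$, $4$, and $5$, giving $N=24$. For Eq. (7), the table of Sec. III A gives $N=(\mu^4+1)/(\mu^2-1)$. Together with Eq. (S7), this yields $T\simeq2/(G_{\min}\sqrt N)$ for $1\ll\mu\ll\rho/\ln\rho$. For the swap of Eq. (10), $M_{22}=[25-9\cos(2\pi t/T)]/16$, giving $N=225/64$.

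### B. Photon loss

Let each cavity decay at rate $\kappa$ into a vacuum bath with input operator $\hat b_j(t)$. By Eq. (S1), the third row of $M(T)M(t)^{-1}$ is $e^{i\phi}\psi(t)^\dagger\eta$. The Langevin equations therefore give

$$
e^{-i\phi}\hat a_3(T)=e^{-\kappa T/2}\hat a_1(0)+\sqrt\kappa\int_0^T\!e^{-\kappa(T-t)/2}\left(\psi_1^*\hat b_1-\psi_2^*\hat b_2^\dagger+\psi_3^*\hat b_3\right)dt. \tag{S15}
$$

This is a phase-insensitive Gaussian channel with transmissivity $e^{-\kappa T}$ and $\kappa\int_0^Te^{-\kappa(T-t)}z^2dt$ added photons. The noise depends on $z^2=|M_{21}|^2$ rather than on the full bus occupation.

Let $I=\int_0^Tz^2dt$. To first order in $\kappa$, the channel applies the jump $\hat a^\dagger$ with weight $\kappa I$ and the jump $\hat a$ with weight $\kappa(T+I)$. On the maximally mixed state of $\{|0\rangle,|1\rangle\}$, we have $\langle\hat a\rangle=0$, $\langle\hat a^\dagger\hat a\rangle=1/2$, and $\langle\hat a\hat a^\dagger\rangle=3/2$. The process infidelity is thus

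$$
1-F=\kappa\,(T/2+2I)+O(\kappa^2). \tag{S16}
$$

For Eq. (5) with equal couplings, $z=\sinh\tau/\sqrt2$ on the first pulse and $z=\cosh(\tau-3s/2)$ on the second. The third pulse mirrors the first. With $\cosh s=2$, we find $GI=3\sqrt3/2$, and

$$
1-F\simeq\frac{\kappa}{\sqrt2g}\left[\tfrac32\ln(2+\sqrt3)+3\sqrt3\right]\approx5.07\,\frac{\kappa}{g}. \tag{S17}
$$

This analysis omits Kerr terms, pump-induced coupler excitations, and calibration errors.

## VI. Comparison with constant pumps and BS interactions

### A. Constant pumps

In the protocol of Ref. [3], the couplings are constant, $\delta_1=\delta_3=0$, and $\delta_2=\delta$. The quantity $g_2\psi_1-g_1\psi_3$ is then conserved. Perfect transfer thus requires $|g_1|=|g_2|=g\le G_{\min}$.

The bus amplitude is $z=g|\sin(\nu t)/\nu|$, with $\nu=\sqrt{\delta^2/4-2g^2}$. It returns to zero only if $\nu$ is real and $\nu T=k\pi$ with $k\ge1$. At that time the coupled combination of $\psi_1$ and $\psi_3$ has acquired the factor $(-1)^ke^{i\delta T/2}$, which must equal $-1$. Hence $|\delta|T/2=(k+m)\pi$ with $m$ odd and positive, and

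$$
\sqrt2\,gT=\pi\sqrt{m(2k+m)},\qquad N=\frac{m(2k+m)}{k^2},\qquad I=\frac{NT}{4}. \tag{S18}
$$

The sweet points of Ref. [3] have $m=1$, and the fastest has $k=1$.

Equation (S16) gives $1-F\simeq(\kappa T/2)(1+m/k)^2$, which increases with $m$. For $m=1$, it has a single minimum in $k$, at $(3+\sqrt{17})/2$. Comparing $k=3$ with $k=4$ gives the smallest value, $75\pi\kappa/(32\sqrt2g)\approx5.21\,\kappa/g$, at $k=4$.

### B. BS interactions

For linear exchange couplings with the same limits, $\psi$ has unit Euclidean norm. Then $|\dot x|\le G_1\sqrt{1-x^2}$ and $|\dot y|\le G_2\sqrt{1-y^2}$, so $T\ge\pi/2G_{\min}$ for all waveforms and detunings.

At equal couplings, resonant exchange takes $\pi/(\sqrt2g)\approx2.22/g$ and is faster than Eq. (4). At $\rho=3$, however, Eq. (4) gives $G_{\min}T_*\approx1.553<\pi/2$. At $\rho=8$, Eq. (S7) with $\mu=4$ gives $G_{\min}T\approx1.468<\pi/2$. Both durations decrease as $G_{\max}$ grows at fixed $G_{\min}$. Exchange-free interactions are therefore strictly faster than exchange for one-way transfer when $\rho\ge3$, and for the swap when $\rho\ge8$.
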